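\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\tm}{\tilde m}
\begin{document}

\title{\bf Magnetic Moment Sum Rules\\ with Explicit Soft Supersymmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Unbroken $N=1$ Susy forces the four anomalous magnetic moments of a charged massive vector multiplet to coincide. One-loop calculations with soft scalar masses found nothing to replace these equalities. We derive a sum rule that holds with scalar masses, gaugino masses, and $A$ and $B$ terms, through second order in the soft scale and to all orders in the couplings. It fixes a mass-weighted combination of the four moments by the first-order transition moment between the charginos. It extends to isolated multiplets of higher superspin and to higher multipoles. A superconformal Ward identity makes the rule homogeneous for anomaly mediation and for scalar masses aligned with an $R$ symmetry. For a universal scalar mass we obtain the quark-loop rule in closed form and prove that no homogeneous linear rule exists.
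\end{abstract}

\section{Introduction}

A charged massive vector multiplet contains a vector $W$, a scalar $H$ and two charginos $\omega_1,\omega_2$. We use the notation of Culatti \cite{cul}. Thus $\Delta K_{WW}=g_W-2$, $a_{\omega_i}=(g_{\omega_i}-2)/2$, and the magnetic $WH\gamma$ vertex is
\begin{equation}
\frac{e}{m_W}\,\Delta K_{WH}\,\varepsilon^{\mu\nu\rho\sigma}P_\rho q_\sigma\varepsilon_\mu\varepsilon'_\nu ,\label{wh}
\end{equation}
where $P,\varepsilon'$ belong to the $W$ and $q,\varepsilon$ to the photon. Extending the $g=2$ theorem for chiral multiplets \cite{fr} and the one-loop results of \cite{bgv}, Ferrara and Porrati \cite{fp} showed that exact supersymmetry (Susy) requires
\begin{equation}
\Delta K_{WW}=a_{\omega_1}=a_{\omega_2}=\Delta K_{WH}\equiv h .\label{fp}
\end{equation}
Their rules have since been extended to all multipoles \cite{glp} and recovered from on-shell superamplitudes \cite{hkt}.

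Much less is known about the broken case. Culatti \cite{cul} computed the four moments at one loop with a universal soft scalar mass, looked for a modified rule, and found none. Khalil \cite{kha} reached the same conclusion in a Fayet--Iliopoulos model. The $W$ moments are known at one loop in the MSSM \cite{mssm}, and relations exist among the lepton dipole operators \cite{gt}. These results do not relate the members of one multiplet.

Here we derive such a relation for explicit soft breaking. As usual \cite{gg}, the soft terms are components of constant spurion superfields,
\begin{equation}
\lambda^i(\theta,\bar\theta)=\lambda^i+\theta\theta\,F^i+\bar\theta\bar\theta\,\bar F^i+\theta\theta\bar\theta\bar\theta\,D^i .\label{spur}
\end{equation}
The list includes the real wave-function factors, the chiral couplings ($\bar F^i=D^i=0$) and, separately, their conjugates ($F^i=D^i=0$). We count $F,\bar F=O(\tm)$ and $D=O(\tm^2)$. Let $m_1,m_2$ be the chargino masses, and let $a_{\omega_i}$ refer to the mass eigenstates. In a CP-invariant theory we find
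\begin{equation}
\frac{a_{\omega_1}}{m_1^2}+\frac{a_{\omega_2}}{m_2^2}-\frac{\Delta K_{WW}+\Delta K_{WH}}{m_W^2}
=D^iT_i+F^i\bar F^k\frac{\partial T_i}{\partial\lambda^k}+O(\tm^3).\label{main}
\end{equation}
Here $T_i(\lambda)F^i$ is the first-order chargino transition moment, defined precisely in (\ref{T}). So the effect of a scalar mass on the left side is fixed by the transition moment that the corresponding holomorphic soft term would induce.

We then show that $T_i$ vanishes along the conformal compensator. It follows that for anomaly mediation, for scalar masses aligned with an $R$ symmetry, and for any sum of the two,
\begin{equation}
\frac{\Delta K_{WW}+\Delta K_{WH}}{m_W^2}=\frac{a_{\omega_1}}{m_1^2}+\frac{a_{\omega_2}}{m_2^2}+O(\tm^3).\label{hom}
\end{equation}
The versions for general superspin, (\ref{gen}) and (\ref{genhom}), do not need CP invariance.

We make two assumptions.
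\begin{itemize}
\item[(i)] The renormalized theory, coupled to an external photon multiplet, is supersymmetric when the neutral spurions (\ref{spur}) are transformed too.
\item[(ii)] At $\tm=0$ the multiplet is an isolated pole, of mass $M>0$, in the correlators of a local superfield. These correlators can be expanded in the spurion components and in the momentum transfer.
\end{itemize}
No expansion in the couplings is made. Continuing couplings into superspace is a well-known way to obtain soft masses \cite{aglr,exact,abk}, and we borrow it. The new difficulty for moments is that the photon itself transforms under Susy.

Section 2 deals with this difficulty. Sections 3 and 4 prove (\ref{main}) and (\ref{hom}). Section 5 returns to the quark loop of \cite{cul}, where we test both rules and settle the case of a universal scalar mass. The loop functions are in the Appendix.

\section{Susy sum rules: The light-front form}

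Put $P^\pm=P^0\pm P^z$, $p=P^x+iP^y$, $\bar p=P^x-iP^y$ and $u=P^+P^--p\bar p$. In the light-front helicity basis the supercharges, divided by $\sqrt2$, are
\begin{equation}
Q_1=\sqrt{P^+}\,c_1,\quad Q_2=\frac{\bar p\,c_1+\sqrt u\,c_2}{\sqrt{P^+}},\quad
\bar Q_1=\sqrt{P^+}\,c_1^\dagger,\quad \bar Q_2=\frac{p\,c_1^\dagger+\sqrt u\,c_2^\dagger}{\sqrt{P^+}},\label{Q}
\end{equation}
with fermionic oscillators $c_1,c_2$. A multiplet of superspin $j\ge\frac12$ is the product of a spin-$j$ space $V_j$, with spin operator $\vec Y$, and the four states
\[
|0\rangle,\qquad|{\downarrow}\rangle=c_1^\dagger|0\rangle,\qquad|{\uparrow}\rangle=c_2^\dagger|0\rangle,\qquad|2\rangle=c_1^\dagger c_2^\dagger|0\rangle .
\]
The even states $|0\rangle,|2\rangle$ give two particles of spin $j$. The odd states give spins $j\pm\frac12$, with projectors $\Pi_\pm$ and masses $m_\pm$. For a matrix $A$ on the multiplet, entries such as $A_{20}=\langle2|A|0\rangle$ are matrices on $V_j$. So is the partial supertrace
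\[
\Str A=A_{00}+A_{22}-A_{\uparrow\uparrow}-A_{\downarrow\downarrow}.
\]

\paragraph{The moments.}
At $q^+=0$ we write $\langle P'|J^+|P\rangle=2eP^+\Gamma$. The matrix $\Gamma$ depends only on the transverse momentum transfer, even when the masses differ. We keep the Taylor coefficients that survive at $q^x+iq^y=0$:
\begin{equation}
\Gamma=\sum_l(-\bar q/2)^lX_l,\qquad \bar q=q^x-iq^y .
\end{equation}
Then $q^2=0$, and $X_l$ is the anomalous multipole moment that raises the helicity by $l$. For a particle of mass $m$ without an electric dipole moment, $X_1=(g-2)J_+/2m$, where $J_+$ is the spin raising operator \cite{lf}.

For $j=\frac12$ we also need the $WH$ entries. Define the null vector $n$ by $n\cdot P=P^+$. With $\varepsilon=n$ and a transverse $W$, the vertex (\ref{wh}) equals $e\Delta K_{WH}P^+\bar q/(\sqrt2\,m_W)$ up to a phase, whatever the value of $m_H$. The triplet--singlet elements of $Y_+$ have modulus $1/\sqrt2$. Hence, if CP is conserved, the odd block of $X_1$ is
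\begin{equation}
\frac1{m_W}\Big[\Delta K_{WW}\,\Pi_+Y_+\Pi_++(\Delta K_{WH}+E)\,\Pi_+Y_+\Pi_-+(\Delta K_{WH}-E)\,\Pi_-Y_+\Pi_+\Big].\label{dict}
\end{equation}
We used $\Pi_+Y_+\Pi_+=J_+/2$. The number $E$ is the electric $WH$ transition moment. It enters with opposite signs because the electric dipole operator, unlike $\vec Y$, is even under time reversal.

\paragraph{Three supercharges.}
The current above couples to the external potential $n_\mu e^{-iqx}$. As bispinors, in the basis (\ref{Q}), both $n$ and $q$ have only a second row. They share the undotted spinor $\nu_\alpha=(0,1)$, so the field strength obeys
\[
f_{\alpha\beta}\propto\nu_\alpha\nu_\beta,\qquad \bar f_{\dot\alpha\dot\beta}=0 .
\]
The photino variations $f_{\alpha\beta}\xi^\beta$ and $\bar f_{\dot\alpha\dot\beta}\bar\xi^{\dot\beta}$ vanish for $\xi^\alpha=(\xi,0)$ and for every $\bar\xi$. The probe therefore preserves $Q_1$, $\bar Q_1$ and $\bar Q_2$.

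Let $\Phi$ be the superfield of assumption (ii). At fixed timelike momentum its components form a direct sum of irreducible multiplets. Let $\varphi$ be a summand of superspin $j$ that overlaps our particles. Off shell, Susy acts on $\varphi$ through (\ref{Q}).

Set $P^+=1$ and $p=0$ on both legs, and multiply $\varphi$ by $u^{-N/2}$, where $N=c_2^\dagger c_2$. This gives
\begin{equation}
Q_1=c_1,\qquad\bar Q_1=c_1^\dagger,\qquad\bar Q_2=c_2^\dagger,\qquad Q_2=\bar p\,c_1+u\,c_2 .\label{Qc}
\end{equation}
The three preserved charges are now the same constant matrices on both legs.

Let $G$ be the two-point function of $\varphi$, and $\mathcal G$ the same function with one insertion of the current. Let $\M$ be the physical mass matrix. Up to constant factors,
\begin{equation}
G\simeq Z\frac1{u-\M^2}Z',\qquad \mathcal G\simeq Z\frac1{u'-\M^2}\,\Gamma\,\frac1{u-\M^2}Z' ,\label{lsz}
\end{equation}
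where $\simeq$ omits terms that lack a pole in one of the variables. The rescaling is contained in $Z$: its column for a state of mass $m$ is $m^{-N}$ times the usual overlap.

Let $\oint$ denote $\oint du/2\pi i$ on a fixed small circle around $M^2$ that encloses the split poles. Define
\begin{equation}
\hat\M^2=\Big(\oint uG\Big)\Big(\oint G\Big)^{-1},\qquad
\hat\Gamma=\Big(\oint\!\oint\mathcal G\Big)\Big(\oint G\Big)^{-1}.\label{hat}
\end{equation}
By (\ref{lsz}), $\hat\M^2=Z\M^2Z^{-1}$ and $\hat\Gamma=Z\Gamma Z^{-1}$. The definition (\ref{hat}) also makes sense when the spurions have nilpotent fermionic components.

Susy acts on the spurions by shifting $\theta$ and $\bar\theta$. By (i), the shifts generated by the three preserved charges conjugate $G$ and $\mathcal G$ by constant matrices, up to contact terms. In a contact term the external potential sits at the same point as one of the fields. Such a term has no pole in that leg and drops out of (\ref{hat}). Therefore any function $\hat A$ of $\hat\Gamma$ and $\hat\M$ obeys
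\begin{align}
\hat A[\lambda(\theta,\bar\theta+\bar\xi)]\Big|_{\bar\xi\bar\xi}&=\{c_1^\dagger,[c_2^\dagger,\hat A]\},\label{w1}\\
\hat A[\lambda(\theta+(\xi,0),\bar\theta)]-\hat A&\propto[\xi c_1,\hat A].\label{w2}
\end{align}
In (\ref{w1}) the two factors $\sqrt2$ removed from the supercharges match the $2$ in $\bar\xi\bar\xi=\pm2\bar\xi^{\dot1}\bar\xi^{\dot2}$. The remaining phase is absorbed in the $\bar Q$'s, which fixes the phase of $|2\rangle$. Both identities hold to all orders in $\tm$.

At $\tm=0$ the matrix $\hat\Gamma$ is even and commutes with $c_1,c_1^\dagger,c_2^\dagger$. It therefore acts on $V_j$ alone and equals $\Gamma$. For $j=\frac12$ this says $X_1=hY_+/M$, which by (\ref{dict}) is the rule (\ref{fp}) together with $E=0$.

\section{Susy sum rules: General soft terms}

Fix $l$ with $1\le l\le2j$ and take
\[
A=X_l\,\M^{-l},\qquad \hat A=\hat X_l\,\hat\M^{-l}=ZAZ^{-1}.
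\]
The supersymmetric value $A^{(0)}$ acts on $V_j$ alone, and $[Y_3,A^{(0)}]=lA^{(0)}$.

\paragraph{The transition moment.}
If the spurions do not depend on $\theta$, then (\ref{w2}) says that $\hat A$ commutes with $\xi c_1$. The matrix element of this statement between $\langle{\uparrow}|$ and $|0\rangle$ gives
\begin{equation}
\hat A_{20}=0\quad\text{for $\theta$-independent spurions.}\label{van}
\end{equation}
The first-order term of $\hat A_{20}$ is therefore linear in the $F^i$, and we write it as $T_iF^i$.

By rotation invariance, the even block of $Z$ is a $2\times2$ matrix times the identity on $V_j$. It commutes with $A^{(0)}$, and at $\tm=0$ it is a multiple of $M^{-N}$. Hence
\begin{equation}
\langle2|X_l\M^{-l}|0\rangle=M\,T_i(\lambda)F^i+O(\tm^2).\label{T}
\end{equation}
The left side may be evaluated in any orthonormal basis of the physical spin-$j$ states that tends smoothly to $|0\rangle,|2\rangle$. Thus $T_i$ is an on-shell quantity and does not depend on $\Phi$.

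\paragraph{The Ward identity.}
For an even matrix,
\[
\{c_1^\dagger,[c_2^\dagger,\hat A]\}=c_1^\dagger c_2^\dagger\hat A-c_1^\dagger\hat Ac_2^\dagger+c_2^\dagger\hat Ac_1^\dagger-\hat Ac_2^\dagger c_1^\dagger .
\]
Its $(2,0)$ entry is $\Str\hat A$ and its $(0,0)$ entry is $\hat A_{02}$. On the other side of (\ref{w1}), the shifted spurion is
\[
\lambda^i(\theta,\bar\theta)+\big(\bar\xi\bar\xi+2\bar\xi\bar\theta\big)\big(\bar F^i+\theta\theta D^i\big).
\]
The coefficient of $\bar\xi\bar\xi$ in $\hat A$ has two parts. The first is
\[
\Big(\bar F^k\frac\partial{\partial\lambda^k}+D^k\frac\partial{\partial F^k}\Big)\hat A .
\]
The second is quadratic in the fermionic components. Through $O(\tm^2)$ it contains only terms $\bar F\bar F$. These can be computed at $F=D=0$, where the shifted spurion is independent of $\theta$. By (\ref{van}) they have no $(2,0)$ entry. We conclude that
\begin{equation}
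\Str\hat A=D^iT_i+F^i\bar F^k\partial_kT_i+O(\tm^3).\label{strhat}
\end{equation}
We also record the $(0,0)$ entry of (\ref{w1}) at first order, for use in section 5:
\begin{equation}
M A_{02}=\bar F^k\partial_kA^{(0)}+O(\tm^2).\label{other}
\end{equation}

\paragraph{The mass splitting.}
It remains to remove $Z$ from $\Str\hat A$. On the even block it drops out of the trace. On the odd block, rotation invariance gives
\[
Z=z_+m_+^{-N}\Pi_++z_-m_-^{-N}\Pi_- ,
\]
and we choose the phases of the states so that $z_\pm>0$.

Consider $G$ before the rescaling. It obeys the Ward identities of all four supercharges. Its part linear in $F$ is unchanged by shifts of $\bar\theta$, so it commutes with $c_1^\dagger$ and $c_2^\dagger$. Being even and rotation invariant, this part has the form $\alpha+\beta c_1^\dagger c_2^\dagger$ with scalars $\alpha,\beta$. On the odd block it is a multiple of the identity. The same argument, with $c_1$ and $c_2$, applies to the part linear in $\bar F$. Hence $z_+/z_-$ and $m_+/m_-$ are both $1+O(\tm^2)$, and on the odd block
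\[
Z=z_-m_-^{-N}(1+\epsilon),\qquad \epsilon=\Big(\ln\frac{z_+}{z_-}-N\ln\frac{m_+}{m_-}\Big)\Pi_++O(\tm^3).
\]
The prefactor does not affect the trace over $\uparrow,\downarrow$. The factor $1+\epsilon$ changes it by $[\epsilon_{\uparrow\uparrow}+\epsilon_{\downarrow\downarrow},A^{(0)}]$. Now
\[
(\Pi_+)_{\uparrow\uparrow}=\frac{j+1+Y_3}{2j+1},\qquad(\Pi_+)_{\downarrow\downarrow}=\frac{j+1-Y_3}{2j+1},
\]
so the ratio $z_+/z_-$ cancels. Using $[Y_3,A^{(0)}]=lA^{(0)}$ and (\ref{strhat}), we obtain the general sum rule
\begin{equation}
\mathcal S_l\equiv\Str\big(X_l\M^{-l}\big)+\frac{l}{2j+1}\ln\frac{m_+}{m_-}\,\frac{X_l^{(0)}}{M^l}
=D^iT_i+F^i\bar F^k\partial_kT_i+O(\tm^3).\label{gen}
\end{equation}

For $j=\frac12$ and $l=1$ every term is a multiple of $Y_+$, and we use the same letters for the coefficients. The three structures in (\ref{dict}) have partial traces $Y_+$, $\frac12Y_+$ and $\frac12Y_+$. Since $E(m_W-m_H)=O(\tm^3)$, to the required order
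\[
\mathcal S_1=\frac{a_{\omega_1}}{m_1^2}+\frac{a_{\omega_2}}{m_2^2}-\frac{\Delta K_{WW}}{m_W^2}
-\frac{\Delta K_{WH}}{2m_W}\Big(\frac1{m_W}+\frac1{m_H}\Big)+\frac h{2M^2}\ln\frac{m_W}{m_H}.
\]
The terms linear in $m_W-m_H$ cancel. What is left is the left side of (\ref{main}), which proves that rule.

\section{Soft breaking with the conformal compensator}

Anomaly mediation is defined by a chiral compensator $\phi=1+\theta\theta F$ \cite{amsb}. It is coupled so that the renormalized theory, including the source of $\Phi$, is superconformally invariant when $\phi$ transforms as a chiral primary of dimension one. We show that the corresponding coefficient in (\ref{T}) vanishes:
\begin{equation}
T_\phi=0 .\label{Tphi}
\end{equation}

We use the familiar fact that a constant $F$ deforms the supercharges by the special supersymmetries $S^\alpha$ (see for example \cite{fs}). Under $\eta_\alpha S^\alpha$ the background $\phi=\bar\phi=1$ changes by $\delta\phi\propto\eta_\alpha\theta^\alpha$, $\delta\bar\phi=0$. The shift in (\ref{w2}) has the same effect, with $\eta_\alpha\propto F\xi\nu_\alpha$. Write $S=\nu_\alpha S^\alpha$. On the external photon multiplet $S$ acts as a $\bar Q$ transformation with a position-dependent parameter. It preserves our probe, because $\bar f=0$. Thus, at first order in $F$,
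\begin{equation}
[c_1,\hat A]\propto F\,\delta_S\hat A ,\label{Sward}
\end{equation}
where $\delta_S\hat A$ is obtained by acting with $S$ on the fields in the supersymmetric correlators. It suffices to prove $\delta_S\hat A=0$.

\paragraph{The action of $S$.}
Write $\varphi=\mathcal P\Phi$. In the supersymmetric theory the pole terms obey $\Phi\simeq\mathcal E\varphi$, where $\mathcal E$ is the overlap map, continued off shell. Both $\mathcal P$ and $\mathcal E$ commute with the super-Poincar\'e generators, and $\mathcal{PE}=1$. On the pole terms, $S$ therefore acts as $\mathcal PS\mathcal E$. This operator still satisfies
\[
\{\bar Q_{\dot\alpha},S^\beta\}=0,\qquad\{Q_\alpha,S^\beta\}=L_\alpha{}^\beta+\delta_\alpha^\beta\,\mathcal D .
\]
Here $L$ is the self-dual Lorentz generator, and $\mathcal D$ is a Lorentz scalar made from the dilatation and the $R$ charge. The derivative part of $S^\beta$ is $\bar Q_{\dot\alpha}\,\partial/\partial P_{\beta\dot\alpha}$. In the basis (\ref{Qc}) this means
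\[
S=c_1^\dagger\partial_{\bar p}+c_2^\dagger\partial_u+K ,
\]
with an odd matrix $K$.

The generator $L_1{}^2=\partial_{\bar p}$ is a transverse light-front boost and has no spin term. So $K$ anticommutes with $c_1$, $c_1^\dagger$ and $c_2^\dagger$. It follows that $K=c_2^\dagger\kappa$, with $\kappa$ acting on $V_j$. On the states $|0\rangle$ we then have
\[
\{Q_2,S\}=\bar p\,\partial_{\bar p}+u\,\partial_u+u\kappa .
\]
The generator $L_2{}^2$ is the sum of a longitudinal boost, which has no spin term, and of
\[
-\tfrac12J_3=\tfrac12(\bar p\,\partial_{\bar p}-p\,\partial_p)-\tfrac12(\text{helicity}).
\]
The matrix part of $\mathcal D$ on the states $|0\rangle$ is a scalar $r(u)$, by Lorentz invariance. Therefore
\begin{equation}
S=c_1^\dagger\partial_{\bar p}+c_2^\dagger\Big(\partial_u+\frac{r-\frac12Y_3}{u}\Big).\label{S}
\end{equation}
The same argument gives an operator $S'$ on the other leg, with some scalar $r'$ in place of $r$.

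\paragraph{The variation.}
We apply $\delta_SG=SG-GS'$ and $\delta_S\mathcal G=S\mathcal G-\mathcal GS'$ to
\[
G\simeq\frac z{u-M^2},\qquad\mathcal G\simeq\frac{z\,\Gamma(\bar p'-\bar p)}{(u'-M^2)(u-M^2)} .
\]
The derivative $\partial_{\bar p}+\partial_{\bar p'}$ annihilates $\Gamma$. The $u$ derivatives contribute only to $\oint uG$. With $r,r'$ evaluated at $u=M^2$,
\begin{gather*}
\delta_S\oint G=zc_2^\dagger\,\frac{r-r'}{M^2},\qquad\delta_S\oint uG=zc_2^\dagger\,(r-r'-1),\\
\delta_S\oint\!\oint\mathcal G=\frac{zc_2^\dagger}{M^2}\Big((r-r')\Gamma-\tfrac12[Y_3,\Gamma]\Big).
\end{gather*}
The unknown scalars cancel in the ratios (\ref{hat}), leaving
\[
\delta_S\hat\M^2=-c_2^\dagger,\qquad\delta_S\hat X_l=-\frac l{2M^2}\,c_2^\dagger X_l .
\]
Hence $\delta_S(\hat X_l\hat\M^{-l})=0$. By (\ref{Sward}), $\hat A_{20}$ vanishes at first order, and (\ref{Tphi}) follows.

The argument holds for all couplings and for every constant value of $\phi$ and $\bar\phi$, which can be scaled to one. So the derivatives of $T_\phi$ vanish too, and (\ref{gen}) becomes
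\begin{equation}
\mathcal S_l=O(\tm^3).\label{genhom}
\end{equation}

\paragraph{Scalar masses aligned with an $R$ symmetry.}
At first order, $F$ multiplies the lowest component of the chiral superfield $\mathcal X$ in the Ferrara--Zumino equation. If the theory has an exact continuous $R$ symmetry, one can take $\mathcal X\propto\bar D^2U$ with a real superfield $U$ \cite{abk,ks}. At weak coupling $U=\sum_k(1-\frac32R_k)\bar\Phi_k\Phi_k$.

Couple a real spurion $\lambda^U$ to $U$. Its $\theta\theta$ component multiplies $\bar D^2U$, the same operator as before. Hence $T_U\propto T_\phi=0$. Its top component gives scalar masses squared proportional to $3R_k-2$, the pattern considered in \cite{pr}. Adding these masses changes the right side of (\ref{gen}) by $D^UT_U=0$, so (\ref{genhom}) still holds. For $j=\frac12$ this is (\ref{hom}).

\section{Soft breaking with scalar masses}

We now take the one-loop contribution of a quark doublet and its superpartners in the model of \cite{bgv,cul}. Let $a=m_t^2/m_W^2$ and $b=m_b^2/m_W^2$ be positive, with $m_t+m_b>m_W$. Put $y=1-x$ and
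\[
\rho=bx+ay-xy>0,\qquad\langle f\rangle=\frac{g^2N_c}{16\pi^2}\int_0^1dx\,(q_bx+q_ty)\,f .
\]
The supersymmetric moment is $h=\langle(bx-ay)/\rho\rangle$ \cite{cul}.

Let $s_Q,s_U,s_D$ be the soft squark masses squared, and $s_H$ the common soft mass squared of the two Higgs doublets, all in units of $m_W^2$. The charginos stay at $m_W$ at tree level. At this order $\mathcal S_1=-\Sigma/m_W^2$, where
\[
\Sigma=\Delta K_{WW}+\Delta K_{WH}-a_{\omega_1}-a_{\omega_2}.
\]
Expanding the functions in the Appendix, each moment changes at first order by $\langle xy\,\mathcal N/\rho^2\rangle$, with
\begin{equation}
\begin{aligned}
\mathcal N_{WW}&=-s_Q(b-a+x-y),&\qquad\mathcal N_{\omega_1}&=-s_Q[b(1+x)-y]-s_D\,bx,\\
\mathcal N_{WH}&=s_H(bx-ay),&\qquad\mathcal N_{\omega_2}&=s_Q[a(1+y)-x]+s_U\,ay .
\end{aligned}\label{num}
\end{equation}
Adding these gives
\begin{equation}
\begin{gathered}
\Sigma=(s_Q+s_D+s_H)\,\tau_b+(s_Q+s_U+s_H)\,\tau_t+O(s^2),\\
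\tau_b=b\Big\langle\frac{x^2y}{\rho^2}\Big\rangle,\qquad\tau_t=-a\Big\langle\frac{xy^2}{\rho^2}\Big\rangle .
\end{gathered}\label{Sig}
\end{equation}

\paragraph{Test of the homogeneous rule.}
The $R$ charges in each Yukawa coupling add up to $2$. Both brackets in (\ref{Sig}) therefore vanish when $s_k\propto3R_k-2$, as (\ref{hom}) requires. An anomaly of the $R$ symmetry would matter only at the next loop order.

\paragraph{Test of the general rule.}
Take $\lambda=-\ln Z_D$, where $Z_D$ is the wave-function factor of the right-handed bottom multiplet. Then $\partial_\lambda=b\,\partial_b$ and $D=s_DM^2$, while a real $F=\bar F$ is a bottom $A$ term. The Appendix computes the transition moment that this $A$ term induces and finds $T=-\tau_b/M^4$. The rule (\ref{main}) then predicts
\begin{equation}
\Sigma=s_D\,\tau_b+\frac{F^2}{M^2}\,b\,\partial_b\tau_b .\label{pred}
\end{equation}
The first term agrees with (\ref{Sig}). The second agrees with the direct calculation (\ref{second}).

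\paragraph{A universal mass.}
Put $s_Q=s_U=s_D=s=\tm^2/m_W^2$ and $s_H=\gamma s$. A mass common to all scalars has $\gamma=1$. The calculation in \cite{cul} keeps the external $H$ at $m_W$, which amounts to $\gamma=0$. Differentiating $h$ shows that $\tau_b+\tau_t=-(a\partial_a+b\partial_b)h$. Therefore
\begin{equation}
\Delta K_{WW}+\Delta K_{WH}-a_{\omega_1}-a_{\omega_2}
=-(2+\gamma)\frac{\tm^2}{m_W^2}\Big(a\frac\partial{\partial a}+b\frac\partial{\partial b}\Big)h+O(\tm^4).\label{univ}
\end{equation}
This is a rule of the kind sought in \cite{cul}. Its right side is determined by the supersymmetric moment alone.

\paragraph{No homogeneous linear rule exists unless $\gamma=-2$.}
Suppose that
\[
k_0\Delta K_{WW}+k_1a_{\omega_1}+k_2a_{\omega_2}+k_3\Delta K_{WH}=O(s^2)
\]
for all $a,b$. We allow the $k$'s to be smooth functions of the mass ratios within the $W$ multiplet, not all zero at degeneracy. We cancel the gauge anomaly with a heavy lepton doublet of fixed masses in units of $m_W$.

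At order zero the $k$'s must add up to zero, because $h$ is not constant. At first order the relation takes the form
\[
k'h+k''+p_0I_0+p_1I_1=0,\qquad I_n=\langle x^{n+1}y/\rho^2\rangle .
\]
The constants $k',k''$ come from the variation of the $k$'s and from the leptons. The expression $p_0+p_1x$ is the corresponding combination of the numerators (\ref{num}), so $p_0,p_1$ are polynomials of degree at most one in $a,b$.

Let $a,b\to\infty$ at fixed ratio. The terms $p_nI_n$ vanish, while $h$ tends to a nonconstant function of the ratio. Hence $k'=k''=0$.

Next let $b\to\infty$ at fixed $a$. Since $N_c(q_bx+q_ty)=2-3x$, in units of $g^2/16\pi^2$ we have $I_0\sim2\ln b/b^2$ and $I_1\sim1/(2b^2)$. So $I_1/I_0$ is not a rational function, and $p_0=p_1=0$.

The combination of numerators thus vanishes identically. Its terms without $a$ or $b$ give $k_1=k_2=-k_0$, and then $k_3=k_0$. What remains is $k_0(2+\gamma)(bx-ay)=0$. A rule therefore exists only for $\gamma=-2$, which is the $R$-symmetric pattern. In that case the four moments must appear in the same combination as in (\ref{hom}). In particular, for a universal scalar mass the inhomogeneous term in (\ref{main}) cannot be avoided.

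\medskip
We end with the limits of these results. They are expansions for soft terms that are small compared with the supersymmetric masses and with the distance to thresholds. The physical $W$ is unstable, and realistic soft terms are not small in this sense. The rules constrain softly broken theories and the calculations done in them, but they are not predictions for measured $W$ couplings.

\section*{Appendix}

We start from the graphs of \cite[section 3]{cul}, also given with independent squark masses in \cite{kha}. Changing $x\to1-x$ in the graphs where the photon couples to a top or a stop produces the common weight $q_bx+q_ty$. Soft masses shift only the scalar masses, and we obtain
\begin{align}
\Delta K_{WW}&=h+\Big\langle xy\,(b-a+x-y)\Big[\frac1{\rho+s_Q}-\frac1\rho\Big]\Big\rangle,\label{A1}\\
a_{\omega_1}&=\Big\langle\frac{x[b(1+x)-y]}{\rho+s_Qy}+\frac{bxy}{\rho+s_Dx}\Big\rangle,\label{A2}\\
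a_{\omega_2}&=-\Big\langle\frac{y[a(1+y)-x]}{\rho+s_Qx}+\frac{axy}{\rho+s_Uy}\Big\rangle,\label{A3}\\
\Delta K_{WH}&=\int_0^1d\sigma\,\Big\langle\frac{bx-ay}{\rho-2s_H\sigma xy}\Big\rangle .\label{A4}
\end{align}
At $s=0$ these give $a_{\omega_{1,2}}=h\pm\langle1\rangle$. The constant $\langle1\rangle$ cancels against the leptons \cite{bgv}.

The factors $b$ and $a$ in the second terms of (\ref{A2}) and (\ref{A3}) are squared Yukawa couplings, so they are not shifted. The Appendix of \cite{cul} adds the soft mass to them. This is the origin of the limit $a_{\omega_i}\to g^2/48\pi^2$ quoted there. With (\ref{A2}) and (\ref{A3}), the chargino moments tend to zero as the squarks decouple.

Equation (\ref{A4}) includes the splitting of the external masses. The Higgs superpotential is a singlet times $H_1H_2-v^2$. At the minimum with equal vacuum values the singlet $F$ term supplies a mixing term of the same size as the soft mass, so $m_H^2=m_W^2(1+2s_H)$. Only quark triangles produce the tensor (\ref{wh}). In their traces one slot of $\varepsilon^{\mu\nu\rho\sigma}$ is filled by $q$, so shifts of the loop momentum along $q$ drop out. The numerator is therefore the one found for $m_H=m_W$. In the denominator, $m_W^2$ is replaced by $(1-\sigma)m_W^2+\sigma m_H^2$, where $\sigma$ divides the Feynman parameter between the two propagators next to the photon.

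For the transition moment we use the standard scalar-exchange dipole \cite{lav}. Take degenerate charginos with real chiral couplings $(L_i,R_i)$, in units of $g$, to a top and a sbottom. Up to a transposition fixed by the helicity convention,
\[
M(X_1)_{ki}=\Big\langle\frac y\rho\Big[x(L_kL_i+R_kR_i)+2\sqrt a\,R_kL_i\Big]\Big\rangle .
\]
The couplings are $(1,-\sqrt a)$ for $\omega_2$ with $\tilde b_L$, and $(\sqrt b,0)$ for $\omega_1^c$ with $\tilde b_R$. They reproduce the corresponding terms of (\ref{A2}) and (\ref{A3}).

The $A$ term mixes $\tilde b_L$ and $\tilde b_R$ by $\delta=\pm\sqrt b\,F/M$, in units of $M^2$. One insertion replaces $1/\rho$ by $-x\delta/\rho^2$. The two off-diagonal entries of $MX_1$ are then
\[
\mp\frac FM\,\tau_b\qquad\text{and}\qquad\pm\frac FM\,b\Big\langle\frac{xy(2a-x)}{\rho^2}\Big\rangle=\pm\frac FM\,b\,\partial_bh .
\]
The second has the form required by (\ref{other}). That equation identifies it as the $(0,2)$ entry and selects the upper sign in our phase convention. The first is then the $(2,0)$ entry, and (\ref{T}) gives $T=-\tau_b/M^4$.

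Finally, two insertions act on each diagonal moment as $\frac12\delta^2$ times the second derivative with respect to the sbottom mass squared. In the scalar graph of (\ref{A1}), the $b$ in the numerator is also this mass. We find
\begin{align*}
\Delta K_{WW}^{(2)}&=\delta^2\Big\langle x^2y\Big[\frac{x(b-a+x-y)}{\rho^3}-\frac1{\rho^2}\Big]\Big\rangle,&\Delta K_{WH}^{(2)}&=0,\\
a_{\omega_2}^{(2)}&=-\delta^2\Big\langle\frac{x^2y[a(1+y)-x]}{\rho^3}\Big\rangle,&a_{\omega_1}^{(2)}&=\delta^2\Big\langle\frac{bx^3y}{\rho^3}\Big\rangle .
\end{align*}
The sum of the two chargino moments is a trace, so it is the same in the mass basis. Using $x(b-a+x-y)-bx+a(1+y)-x=2(\rho-bx)$, we get
\begin{equation}
\Sigma^{(2)}=\delta^2\Big\langle x^2y\Big[\frac1{\rho^2}-\frac{2bx}{\rho^3}\Big]\Big\rangle=\frac{F^2}{M^2}\,b\,\partial_b\tau_b ,\label{second}
\end{equation}
in agreement with (\ref{pred}).

\end{document}
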